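\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}
\title[Closed locally toric symplectic manifolds]{The structure of closed locally toric symplectic manifolds}
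\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed symplectic manifold with a locally toric Lagrangian fibration, that is, a Lagrangian fibration with only elliptic singularities, is a bundle of symplectic toric manifolds over the total space of a nonsingular Lagrangian fibration. We determine exactly which bundles occur, and we identify the symplectic form up to deformation. This holds in every dimension and for arbitrary monodromy. In particular, if one fiber is a point, or if the fundamental group is finite, then the fibration is the moment map of a symplectic toric manifold. The main step is an extension of the Atiyah--Guillemin--Sternberg convexity theorem to symplectic local torus actions of any rank. It needs no properness or completeness assumption.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The coordinatewise action of the torus $T^n$ on $\C^n$ is Hamiltonian. For a suitably normalized symplectic form, its moment map is
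\[
\mu_{\C^n}\colon \C^n\to\R^n_{\ge0},\qquad \mu_{\C^n}(z)=(\abs{z_1}^2,\dots,\abs{z_n}^2).
\]
We study the closed symplectic manifolds that can be assembled from pieces of this map.

\begin{defn}\label{def:lt}
Let $(X,\om)$ be a $2n$-dimensional symplectic manifold and $B$ an $n$-dimensional manifold with corners. A map $\mu\colon X\to B$ is a {\it locally toric Lagrangian fibration} if $B$ is covered by charts $\varphi\colon U\to\R^n_{\ge0}$, each of which lifts to a symplectomorphism $\mu^{-1}(U)\to\mu_{\C^n}^{-1}(\varphi(U))$. It is {\it nonsingular} if $\partial B=\emptyset$.
\end{defn}

These are the Lagrangian fibrations with compact connected fibers whose singularities are all elliptic; see \cite{FM}. At one extreme are the moment maps of symplectic toric manifolds, classified by Delzant \cite{De}. At the other are the nonsingular fibrations, studied by Duistermaat \cite{Du}. In general the tori acting in different charts are related by automorphisms, so $X$ carries only a local torus action in the sense of Yoshida \cite{Y}.

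Boucetta and Molino \cite{BM} showed that $\mu$ is determined by the integral affine structure of $B$ and a sheaf cohomology class on $B$. Yoshida \cite{Y} reproved this by means of local torus actions and began the study of the topology of $X$. Further classifications of this type are given in \cite{Z1,KL,Mo}. All of them take the base as given. They leave open which bases exist, and hence which manifolds $X$ occur. We know of answers in two cases. In dimension four the answer is part of the classification of almost toric manifolds by Leung and Symington \cite{LS}, which rests on the geometry of affine surfaces. When the fibers are the orbits of a global symplectic torus action, the answer is due to Benoist \cite{Be} and to Duistermaat and Pelayo \cite{DP}: the manifold is a bundle of toric manifolds over a torus bundle over a torus.

Our aim is to reduce the general case to the nonsingular one. The answer is expressed by the following data.

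\begin{defn}\label{def:datum}
A {\it toric bundle datum} $(\Delta,G,\nu,P)$ consists of
\begin{enumerate}
\item a Delzant polytope $\Delta\subset\R^k$ with barycenter $0$, and a finite subgroup $G\subset\GL_k(\Z)$ which preserves $\Delta$;
\item a nonsingular Lagrangian fibration $\nu\colon(Y,\om_Y)\to B_0$ on a closed connected manifold of dimension $2m$, with an action of $G$ by fiber-preserving symplectomorphisms which is free on $B_0$;
\item a principal $T^k$-bundle $P\to Y$ which is trivial over each fiber of $\nu$, with a lift of the $G$-action such that $g(t\cdot p)=g^{-T}(t)\cdot g(p)$.
\end{enumerate}
Here $g^{-T}$ is the inverse transpose of $g$. The cases $k=0$ and $m=0$ are allowed.
\end{defn}

Let $M_\Delta$ be the symplectic toric manifold with moment polytope $\Delta$. The datum defines a fiber bundle
\begin{equation}\label{eq:model}
M_\Delta\longrightarrow (P\times_{T^k}M_\Delta)/G\longrightarrow Y/G .
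\end{equation}
Its total space carries the weak coupling forms, which are symplectic and form a single deformation class (see Section~\ref{sec:bundles}).

\begin{Thm}[the structure of locally toric Lagrangian fibrations]\label{thm:A}
\
\begin{enumerate}
\item Let $\mu\colon(X,\om)\to B$ be a locally toric Lagrangian fibration on a closed connected manifold, and let $k$ be the largest codimension of a stratum of $B$. Then there are a toric bundle datum with $\dim\Delta=k$ and diffeomorphisms
\[
X\cong(P\times_{T^k}M_\Delta)/G,\qquad B\cong(B_0\times\Delta)/G .
\]
The fibers of \eqref{eq:model} are symplectic for $\om$ and symplectomorphic to $M_\Delta$. The form $\om$ is joined to a weak coupling form by a path of symplectic forms.
\item Conversely, for every toric bundle datum, $(P\times_{T^k}M_\Delta)/G$ with a suitable weak coupling form admits a locally toric Lagrangian fibration.
\end{enumerate}
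\end{Thm}

Thus all singular fibers of $\mu$ come from a Hamiltonian torus action on a finite cover of $X$. The case $k=n$ says that in Delzant's theorem the torus action need not be assumed.

\begin{Cor}[a characterization of symplectic toric manifolds]\label{cor:B}
For a locally toric Lagrangian fibration $\mu\colon(X,\om)\to B$ on a closed connected manifold, the following are equivalent.
\begin{enumerate}
\item $B$ is a Delzant polytope and $\mu$ is the moment map of a toric action on $X$.
\item Some fiber of $\mu$ is a point.
\item The Euler characteristic of $X$ is nonzero.
\item The fundamental group of $X$ is finite.
\end{enumerate}
If these conditions fail, the signature of $X$ is zero.
\end{Cor}

This rigidity is symplectic. For example, \cite[Section 3]{Y} contains a smooth local $T^2$-action with a fixed point whose orbit space has genus one.

Theorem~\ref{thm:A} is deduced from a convexity theorem, which holds for local torus actions of any rank. These are defined in Section~\ref{sec:moment}. Such an action has a moment map on the universal cover $\widetilde X$.

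\begin{Thm}[convexity for local torus actions]\label{thm:C}
Let $(X,\om)$ be a closed connected symplectic manifold with a symplectic local $T^r$-action, and let $\Phi\colon\widetilde X\to\R^r$ be its moment map. After an integral affine change of coordinates, there is a convex polytope $\Delta\subset\R^k$, $0\le k\le r$, with the following properties.
\begin{enumerate}
\item $\Phi$ is an open map from $\widetilde X$ to $\Delta\times\R^{r-k}$.
\item The first $k$ components of $\Phi$ descend to a finite cover of $X$. There they form the moment map of a Hamiltonian $T^k$-action, with image $\Delta$.
\item A component $\pair{\Phi}{\xi}$ has a local extremum if and only if $\xi\in\R^k\times\{0\}$.
\end{enumerate}
In particular, if there is a fixed point whose nonzero weights lie in an open half-space, then the local action becomes a Hamiltonian $T^r$-action on a finite cover.
\end{Thm}

For Hamiltonian actions this is the convexity theorem of Atiyah \cite{At} and Guillemin and Sternberg \cite{GS}. For global symplectic actions, where the deck group acts on $\R^r$ by translations, it is due to Benoist \cite{Be} and Giacobbe \cite{Gi}. In that case $\Phi$ is also onto $\Delta\times\R^{r-k}$, which we do not assert in general. Zung \cite{Z2} established local convexity for actions of proper symplectic groupoids, and deduced global convexity under additional hypotheses on the orbit space.

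The difficulty is the monodromy, which is a subgroup of $\GL_r(\Z)$ about which nothing is known in advance. The local-to-global principle of \cite{CDM,HNP} requires $\Phi$ to be proper. Already for a nonsingular Lagrangian fibration, the corresponding property of the base is its geodesic completeness. That is a case of the Markus conjecture (see \cite{HKY}), and we do not assume it. We use integrality instead. An integral linear function which is negative on a lattice vector is at most $-1$ on it. Hence any integral component of $\Phi$ can be lowered by a fixed amount within a fixed distance, unless a local minimum is nearby. The constants are the same for all components, so the monodromy cannot spoil them. This property takes the place of properness.

We do not classify the nonsingular factor $Y$, and we do not treat focus-focus singularities. In dimension six, however, the first restriction does not matter as soon as there is a singular fiber (Corollary~\ref{cor:six}).

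Here is the plan of the paper. Section~\ref{sec:conical} isolates the local property shared by developing maps and moment maps. Section~\ref{sec:examples} constructs the models \eqref{eq:model} and proves Theorem~\ref{thm:A}(2). In Section~\ref{sec:convexity} we prove the convexity theorem, and in Section~\ref{sec:classification} we prove Theorem~\ref{thm:A}(1). Section~\ref{sec:topology} gives the consequences for fundamental groups, signatures, cohomology rings and low dimensions.

\subsection{Conventions}
Manifolds, forms and actions are smooth. We identify $T^n$ with $\R^n/\Z^n$. A moment map $\Phi$ satisfies $\iota(\xi_X)\om=d\pair{\Phi}{\xi}$. We put $\Aff_n:=\GL_n(\Z)\ltimes\R^n$. An affine function on $\R^n$ is {\it integral} if its linear part has integer coefficients; its constant term is arbitrary. The empty set counts as connected.

\section{Locally conical maps}\label{sec:conical}
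\subsection{Definitions}
A {\it rational cone} is the set of nonnegative linear combinations of finitely many vectors of $\Z^n$ which span $\R^n$. It may contain lines. The following is a rational version of the local convexity data of \cite{HNP}.

\begin{defn}\label{def:conical}
Let $\Phi\colon Z\to\R^n$ be a continuous map. An open set $U\subset Z$ is {\it $\Phi$-convex} if $\Phi(U)$ is convex and $\Phi\colon U\to\Phi(U)$ is an open map with connected fibers. The map $\Phi$ is {\it locally conical} if for every $z\in Z$ there are a $\Phi$-convex neighborhood $U_z$ and a rational cone $C_z$ such that $\Phi(U_z)$ is an open subset of $\Phi(z)+C_z$.

A {\it cocompact conical map} is a triple $(Z,\Gamma,\Phi)$ such that
\begin{enumerate}
\item $Z$ is a nonempty connected metric space in which closed balls are compact;
\item the group $\Gamma$ acts on $Z$ by isometries, and some compact set meets every orbit;
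\item $\Phi\colon Z\to\R^n$ is locally conical and is equivariant with respect to a homomorphism $\Gamma\to\Aff_n$.
\end{enumerate}
\end{defn}

We regard an affine function $f$ on $\R^n$ also as a function on $Z$, and write $f(z)$ for $f(\Phi(z))$.

\begin{lem}\label{lem:convex}
Let $U$ be $\Phi$-convex. For every convex set $D\subset\R^n$, the set $U\cap\Phi^{-1}(D)$ is connected. If an affine function $f$ has a local minimum at $z\in U$, then $f\ge f(z)$ on $U$.
\end{lem}
\begin{proof}
The map $U\cap\Phi^{-1}(D)\to\Phi(U)\cap D$ is open and surjective, with connected fibers and connected target. So its source is connected. For the second assertion, openness shows that $\Phi(z)$ is a local minimum of $f$ on the convex set $\Phi(U)$. It is therefore a minimum on $\Phi(U)$.
\end{proof}

\subsection{Developing maps}
Let $\mu\colon X\to B$ be a locally toric Lagrangian fibration on a closed connected manifold. The overlap maps of the charts in Definition~\ref{def:lt} are locally given by elements of $\Aff_n$ \cite[Sections 3.2 and 7.2]{Y}. By continuing one chart along paths we obtain the developing map $\dev\colon\widetilde B\to\R^n$ on the universal cover. It is equivariant with respect to the holonomy $\pi_1(B)\to\Aff_n$.

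\begin{prop}\label{prop:dev}
$(\widetilde B,\pi_1(B),\dev)$ is a cocompact conical map.
\end{prop}
\begin{proof}
Give $\widetilde B$ the length metric of a Riemannian metric lifted from $B$. Conditions (1) and (2) hold because $B$ is compact. Let $b$ lie in a stratum of codimension $j$. Up to $\Aff_n$, the map $\dev$ is a homeomorphism from a neighborhood of $b$ onto a convex neighborhood of $0$ in $\R^j_{\ge0}\times\R^{n-j}$.
\end{proof}

\subsection{Moment maps of local torus actions}\label{sec:moment}
\begin{defn}
A {\it symplectic local $T^r$-action} on $(X,\om)$ is a covering of $X$ by connected open sets $U_\alpha$, each with an effective symplectic $T^r$-action, with the following property. Every component of $U_\alpha\cap U_\beta$ is invariant under both actions, and on it they differ by an automorphism of $T^r$.
\end{defn}

Let $X$ be closed and connected. The generating vector fields form a local system with monodromy in $\GL_r(\Z)$. On $\widetilde X$ they are globally defined and Hamiltonian, so we obtain a moment map $\Phi\colon\widetilde X\to\R^r$. By effectiveness, the image of $\Phi$ lies in no affine hyperplane. A deck transformation therefore changes $\Phi$ by a unique element of $\Aff_r$, and this defines a homomorphism $\pi_1(X)\to\Aff_r$. The next statement is the usual local convexity theorem \cite{GS,HNP}. We include a proof because the orbits need not be isotropic.

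\begin{prop}\label{prop:moment}
$(\widetilde X,\pi_1(X),\Phi)$ is a cocompact conical map.
\end{prop}
\begin{proof}
We use a Riemannian metric lifted from $X$. It remains to show that $\Phi$ is locally conical. Let $x\in\widetilde X$ lie over a point of $U_\alpha$, and let $H$ be the identity component of the stabilizer of that point. We may assume that $H=T^s\times\{1\}$ and $\Phi(x)=0$. The equivariant Darboux theorem gives coordinates $(z,v)\in\C^p\times\R^d$ centered at $x$, in which $H$ acts on $\C^p$ with nonzero weights $\alpha_1,\dots,\alpha_p\in\Z^s$, acts trivially on $\R^d$, and
\[
(\Phi_1,\dots,\Phi_s)=\sum_i\abs{z_i}^2\alpha_i .
\]
The weights span $\R^s$, since the action is effective. The other $r-s$ generating vector fields are linearly independent at $x$ and fixed by $H$, so their values lie in the symplectic subspace $\R^d$. Hence $d\Phi_{s+1},\dots,d\Phi_r$ are independent on $\R^d$, and we can replace $r-s$ of the coordinates $v$ by $\Phi_{s+1},\dots,\Phi_r$.

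Let $U$ be the product of a small polydisc and a small cube in the new coordinates. On $U$ we have $\Phi=L\circ\Phi'$, where $\Phi'(z,v)=(\abs{z_1}^2,\dots,\abs{z_p}^2,v)$, and $L$ is a linear map which sends $D:=\R^p_{\ge0}\times\R^d$ onto the rational cone $C:=(\sum_i\R_{\ge0}\alpha_i)\times\R^{r-s}$. The set $U$ is $\Phi'$-convex and $\Phi'(U)$ is open in $D$. So $\Phi(U)$ is convex, and the fibers of $\Phi|_U$ are connected by Lemma~\ref{lem:convex}.

It remains to see that $L\colon D\to C$ is open. For $a\in D$, the set $D-a$ agrees near $0$ with a finitely generated cone $D_a\supset D-a$. By Carath\'eodory's theorem, every vector of $L(D_a)$ is a nonnegative combination of linearly independent images of generators of $D_a$. Thus small vectors of $C-L(a)$ have small preimages in $D_a$, and these lie in $D-a$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Toric bundles}\label{sec:bundles}
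Fix a toric bundle datum and write $T=T^k$. Let $\Delta=\{\ell_1\ge0,\dots,\ell_d\ge0\}$, where there is one integral affine function $\ell_i$ with primitive linear part for each facet. In Delzant's construction \cite{De}, the toric manifold $(M,\om_M)=M_\Delta$ is the quotient of
\[
\{z\in\C^d\colon\text{there is }y\in\Delta\text{ with }\abs{z_i}^2=\ell_i(y)\text{ for all }i\}
\]
by a subtorus of $T^d$, and its moment map is $\Psi_M([z])=y$. The group $G$ permutes the $\ell_i$, so it acts symplectically on $M$ by permuting coordinates. The map $\Psi_M$ is $G$-equivariant, and $z_0:=[\sqrt{\ell_1(0)},\dots,\sqrt{\ell_d(0)}]$ is a fixed point of $G$.

Let $E:=P\times_TM$, where $[t\cdot p,z]=[p,t\cdot z]$. The groups $T$ and $G$ act on $E$, and the action of $G$ is free. The orbit map of $T$ is
\[
q\colon E\to Y\times\Delta,\qquad q([p,z])=([p],\Psi_M(z)).
\]
Let $A\in\Omega^1(P;\R^k)$ be a $G$-invariant connection, with curvature $F\in\Omega^2(Y;\R^k)$. The form
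\[
\kappa:=\om_M-d\pair{\Psi_M}{A}
\]
on $P\times M$ is $T\times T$-invariant. Its contractions with $\xi_P$ and with $\xi_M$ both equal $d\pair{\Psi_M}{\xi}$. So it descends to a closed $G$-invariant form on $E$, for which the $T$-action has moment map $\Psi_M$. This is the minimal coupling construction; see \cite{GLS}. For a form $\sigma$ on $Y\times\Delta$ we denote its restriction to $Y\times\{y\}$ by $\sigma_y$.

\begin{lem}\label{lem:nondeg}
Let $t>0$ and let $\sigma$ be a closed two-form on $Y\times\Delta$. Then $\Omega:=t\kappa+q^*\sigma$ is nondegenerate on each fiber of $E\to Y$. It is symplectic on $E$ if and only if $\sigma_y-t\pair{y}{F}$ is nondegenerate on $Y$ for every $y\in\Delta$.
\end{lem}
\begin{proof}
Consider a point $[p,z]$ and put $y=\Psi_M(z)$. Its tangent space is $T_zM\oplus H$, where $H$ is the horizontal space of $A$. Write $T_zM=N\oplus O\oplus O'$. Here $N$ is the sum of the nontrivial weight spaces of the stabilizer of $z$, the space $O$ is tangent to the orbit, and $O\oplus O'$ is the subspace fixed by the stabilizer.

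The form $\kappa$ restricts to $\om_M$ on $T_zM$ and to $-\pair{y}{F}$ on $H$, and these two spaces are $\kappa$-orthogonal. Moreover $dq$ vanishes on $N\oplus O$. Hence, with respect to $\Omega$, the space $N$ is nondegenerate and orthogonal to the other summands, while $O$ is orthogonal to $O\oplus H$ and is paired perfectly with $O'$. It follows that $\Omega$ is nondegenerate on $T_zM$, and that it is nondegenerate on the whole tangent space exactly when it is nondegenerate on $H$. On $H$ it equals $\sigma_y-t\pair{y}{F}$.
\end{proof}

In particular $\om_Y+\eps\kappa$ is symplectic for all small $\eps>0$. We call the induced forms on $E/G$ the {\it weak coupling forms}. Invariant connections form a convex set, so the lemma shows that their deformation class does not depend on $A$ or $\eps$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}(2)}]
For every ball $U\subset B_0$, the bundle $P$ is trivial over $\nu^{-1}(U)$. Patch the trivial connections with a partition of unity pulled back from $B_0$, and average over $G$. The curvature $F$ of the resulting connection $A$ vanishes on the fibers of $\nu$.

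Let $D$ be a neighborhood of $0\in\R^k$ such that $\om_Y-\pair{y}{F}$ is nondegenerate for $y\in D$. Then $\Omega:=\om_Y-d\pair{y}{A}$ is symplectic on $P\times D$. The projection $P\times D\to B_0\times D$ has compact connected Lagrangian fibers, and $y$ is the moment map of a free $T$-action which preserves them. So in the Arnold--Liouville theorem we can take $y$ as the first $k$ action coordinates. Each fiber then has a neighborhood of the form $(V\times T)\times(W\times T^m)$, with $V\subset D$ and $W\subset\R^m$ open, and with the standard product form.

Choose $\eps$ with $\eps\Delta\subset D$. On $P\times M$, the form $\om_Y+\eps\kappa$ is the sum of $\eps\om_M$ and the pullback of $\Omega$ by $(p,z)\mapsto(p,\eps\Psi_M(z))$. Consider the map
\[
E\to B_0\times\eps\Delta,\qquad [p,z]\mapsto(\nu([p]),\eps\Psi_M(z)).
\]
Over $V\times W$ we may represent points of $E$ by pairs whose $T$-coordinate is the identity. This identifies the preimage of $V\times W$ with the symplectic product of $((\eps\Psi_M)^{-1}(V),\eps\om_M)$ and $W\times T^m$. Thus the map is a locally toric Lagrangian fibration. It is $G$-equivariant and $G$ acts freely on its base, so it descends to $E/G$.
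\end{proof}

\begin{ex}
Let $\Delta$ be the moment triangle of $\C P^2$, let $G=\Z/3$ rotate it, and let $G$ act on $Y=T^2\to S^1$ by translations of the base. Take $P$ trivial. We obtain a $\C P^2$-bundle over $T^2$. Its base is a twisted solid torus with triangular cross-section and a single facet.
\end{ex}

\begin{ex}
Let $B_0$ be the mapping torus of a hyperbolic automorphism of $T^2$, with its natural integral affine structure. Let $Y$ be the quotient of $T^*B_0$ by the lattice of integral covectors. For any $\Delta$, the fibration on $Y\times M_\Delta$ has infinite monodromy. So on no finite cover are its fibers the orbits of a global symplectic torus action.
\end{ex}

\subsection{A non-integral example}
Local convexity and compactness alone do not imply the results below.

\begin{ex}\label{ex:rational}
Let $Z$ be the closed convex hull of the points $(\pm2^i,4^i)$, $i\in\Z$, with the origin removed. The map $(x,y)\mapsto(2x,4y)$ generates a free, proper and cocompact action on $Z$. The quotient is an annulus with convex polygonal boundary and two vertices. All its tangent cones are rational and its holonomy lies in $\GL_2(\Q)$, but it is not a polygon.
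\end{ex}

\section{The convexity theorem}\label{sec:convexity}
In this section we prove the following.

\begin{thm}\label{thm:convexity}
Let $(Z,\Gamma,\Phi)$ be a cocompact conical map. After composing $\Phi$ with an element of $\Aff_n$, there is a $k$-dimensional convex polytope $\Delta\subset\R^k$ with barycenter $0$ such that
\begin{enumerate}
\item $\Phi$ is an open map from $Z$ to $\Delta\times\R^{n-k}$, and $C_z$ is the tangent cone of $\Delta\times\R^{n-k}$ at $\Phi(z)$;
\item the map $\Psi:=(\Phi_1,\dots,\Phi_k)$ sends $Z$ onto $\Delta$;
\item $\Gamma$ preserves $\Delta\times\R^{n-k}$, and acts on the quotient $\R^k$ through a finite subgroup $G\subset\GL_k(\Z)$.
\end{enumerate}
\end{thm}

\subsection{Descent of integral functions}
Let $K\subset Z$ be a compact set which meets every orbit. Translates of $\Phi$-convex sets are $\Phi$-convex. So there is $\eps>0$ such that every open ball of radius $3\eps$ in $Z$ lies in a $\Phi$-convex set. We fix $K$ and $\eps$.

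\begin{lem}\label{lem:descent}
There are $\delta>0$, a finite union $S\subset Z$ of $\Gamma$-orbits, and a map $x\mapsto s(x)$ from $Z$ to $S$ which is the identity on $S$ and satisfies $d(x,s(x))<\eps$, with the following property. For every integral affine function $f$ and every $x\in Z$, at least one of the following holds.
\begin{enumerate}
\item[(a)] $s(x)$ is a local minimum of $f$.
\item[(b)] There is $x'\in Z$ with $d(x,x')<\eps$ and $f(x')\le f(x)-\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s\in K$, and let $e_1,\dots,e_p\in\Z^n$ generate $C_s$. Let $U$ be the intersection of $U_s$ with the open ball of radius $\eps/2$ about $s$. Choose $r>0$ such that $\Phi(U)$ contains all points of $\Phi(s)+C_s$ within distance $2r$ of $\Phi(s)$. Put
\[
V_s:=\{x\in U\colon\abs{\Phi(x)-\Phi(s)}<r\},
\]
and choose $\delta_s>0$ with $\delta_s\abs{e_i}\le r$ for all $i$.

Let $\xi$ be the linear part of $f$. If $\xi(e_i)\ge0$ for all $i$, then $s$ is a local minimum of $f$. Otherwise $\xi(e_i)\le-1$ for some $i$, because $\xi(e_i)$ is an integer. For every $x\in V_s$ there is then $x'\in U$ with $\Phi(x')=\Phi(x)+\delta_se_i$. It satisfies $d(x,x')<\eps$ and $f(x')\le f(x)-\delta_s$.

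The class of integral affine functions is $\Gamma$-invariant. So for $\gamma\in\Gamma$ the same alternative holds for $\gamma s$ and $\gamma V_s$, with the same $\delta_s$. Cover $K$ by $V_{s_1},\dots,V_{s_N}$, and put $S:=\Gamma\{s_1,\dots,s_N\}$ and $\delta:=\min_i\delta_{s_i}$. For $x\in Z$ choose $\gamma$ and $i$ with $x\in\gamma V_{s_i}$, taking $\gamma s_i=x$ if $x\in S$, and put $s(x):=\gamma s_i$.
\end{proof}

For Hamiltonian actions on closed manifolds, the first part of the next proposition is the connectedness property on which Atiyah's proof \cite{At} is based.

\begin{prop}\label{prop:min}
Let $f$ be an integral affine function.
\begin{enumerate}
\item Every sublevel set $\{f\le t\}\subset Z$ is connected.
\item Every local minimum of $f$ on $Z$ is a global minimum.
\item Suppose that $f$ is bounded below on $Z$, with infimum $c$. For every $x\in Z$ there is $s\in S$ with
\[
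f(s)=c,\qquad d(x,s)\le\eps\Bigl(\frac{f(x)-c}{\delta}+1\Bigr).
\]
Moreover, every $s\in S$ with $f(s)<c+\delta$ satisfies $f(s)=c$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A {\it chain} is a finite sequence in $Z$ whose consecutive terms are at distance less than $\eps$. Any two points of a connected subset are joined by a chain in that subset. Let $x,y\in\{f\le t\}$. We claim that if $x$ and $y$ are joined by a chain $x=x_0,\dots,x_N=y$ in $\{f\le t+\delta\}$, then they lie in the same component of $\{f\le t\}$.

Put $x_0':=x$ and $x_N':=y$. For $0<i<N$, Lemma~\ref{lem:descent} gives a point $x_i'$ with $d(x_i,x_i')<\eps$ which either satisfies $f(x_i')\le t$ or is a local minimum of $f$. Since $d(x_i',x_{i+1}')<3\eps$, the two points $x_i'$ and $x_{i+1}'$ lie in a common $\Phi$-convex set $U_i$. If $x_{i+1}'$ is a local minimum, then $f(x_{i+1}')\le f(x_i')$ by Lemma~\ref{lem:convex}. By induction, $f(x_i')\le t$ for all $i$. The sets $U_i\cap\{f\le t\}$ are connected by the same lemma, and consecutive ones meet. This proves the claim.

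Since $Z$ is connected, $x$ and $y$ are joined by some chain. It is finite, so it lies in $\{f\le t+j\delta\}$ for some integer $j\ge1$. Applying the claim at the levels $t+(j-1)\delta,\dots,t+\delta,t$ proves (1).

(2) Let $t$ be the value of $f$ at a local minimum, and let $L$ be the set of local minima with value $t$. It is open in $\{f\le t\}$. If $w$ lies in the closure of $L$, then $f(w)=t$ and $U_w$ meets $L$. So $f\ge t$ on $U_w$ by Lemma~\ref{lem:convex}, and $w\in L$. By (1) we get $L=\{f\le t\}$, that is, $f\ge t$ on $Z$.

(3) Start at $x$ and apply alternative (b) of Lemma~\ref{lem:descent} as long as possible. After at most $(f(x)-c)/\delta$ steps we reach a point $x''$ at which (b) fails. Then $s(x'')$ is a local minimum, hence a global one, and it satisfies the estimate. If $s\in S$ and $f(s)<c+\delta$, then (b) fails at $s$, so $s$ is itself a minimum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convexity}}
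{\it Step 1: a convex set containing the image.} Let $\Pi\subset\R^n$ be the intersection of the sets $\{f\ge0\}$, where $f$ runs over the integral affine functions which are nonnegative on $Z$. It is closed, convex and $\Gamma$-invariant.

For $z\in Z$, the set $\Phi(z)+C_z$ is defined by finitely many inequalities $f\ge0$ with $f$ integral and $f(z)=0$. Each such $f$ has a local minimum at $z$, so it is nonnegative on $Z$ by Proposition~\ref{prop:min}(2). Therefore
\begin{equation}\label{eq:sandwich}
\Phi(Z)\subset\Pi\subset\Phi(z)+C_z\qquad\text{for all }z\in Z.
\end{equation}
Since $\Phi(U_z)$ is open in $\Phi(z)+C_z$, the sets $\Pi$ and $\Phi(z)+C_z$ agree near $\Phi(z)$. Thus $\Pi$ has nonempty interior, $C_z$ is its tangent cone at $\Phi(z)$, and $\Phi\colon Z\to\Pi$ is open.

\smallskip
{\it Step 2: splitting off the lines.} Put $W_z:=C_z\cap(-C_z)$. This is a rational subspace. Choose $z_0\in Z$ for which $\dim W_{z_0}$ is minimal, and put $W:=W_{z_0}$. Let $f_0$ be the sum of integral affine functions defining the facets of $\Phi(z_0)+C_{z_0}$. On that set $f_0$ is nonnegative and vanishes exactly on $\Phi(z_0)+W$. In particular $\min_Zf_0=0$. We have
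\begin{equation}\label{eq:W}
f_0(z)=0\quad\Longrightarrow\quad W_z=W .
\end{equation}
Indeed, $f_0(z)=0$ gives $\Phi(z)\in\Phi(z_0)+W$, so $\Pi\subset\Phi(z)+C_{z_0}$. Then $C_z\subset C_{z_0}$ and $W_z\subset W$, and equality follows from minimality.

Let $f$ be an integral affine function which is nonnegative on $Z$. We claim that its linear part vanishes on $W$. Take an integer $N$ with $N\delta>f(z_0)$. By Proposition~\ref{prop:min}(3), the function $f+Nf_0$ attains its minimum at some $s\in S$. Then
\[
Nf_0(s)\le f(s)+Nf_0(s)\le f(z_0)<N\delta .
\]
By the last assertion of the same proposition, $f_0(s)=0$. So $W_s=W$ by \eqref{eq:W}. Since $s$ is a minimum, the linear part of $f+Nf_0$ is nonnegative on $C_s$, and thus vanishes on $W_s=W$. The linear part of $f_0$ also vanishes on $W$. This proves the claim.

Hence $\Pi+W=\Pi$. By \eqref{eq:sandwich} at $z_0$, every line in $\Pi$ is parallel to $W$. So $W$ is determined by $\Pi$ and is preserved by the linear part of $\Gamma$. Choose integral coordinates with $W=\{0\}\times\R^{n-k}$. Then $\Pi=\Delta\times\R^{n-k}$ for a closed convex set $\Delta\subset\R^k$ with nonempty interior. The group $\Gamma$ acts on $\R^k$ through $\Aff_k$ and preserves $\Delta$, and $\Psi\colon Z\to\Delta$ is open and equivariant.

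Put $v:=\Psi(z_0)$. The tangent cone $C$ of $\Delta$ at $v$ is a rational cone which contains no line. The function $f_0$ factors through $\R^k$. On $v+C$ it vanishes only at $v$ and has compact sublevel sets.

\smallskip
{\it Step 3: $\Psi$ is onto.} Let $\Gamma_v\subset\Gamma$ be the stabilizer of $v$. It permutes the primitive generators of the edges of $C$, so it acts on $\R^k$ through a finite group. If two points of $\Psi^{-1}(v)$ lie in one $\Gamma$-orbit, then they lie in one $\Gamma_v$-orbit. Hence $S\cap\Psi^{-1}(v)$ is the union of the $\Gamma_v$-orbits of finitely many points $s_1,\dots,s_p$.

For $t\ge0$, let $K_t$ be the union of the closed balls of radius $\eps(t/\delta+1)$ about $s_1,\dots,s_p$. It is compact. By Proposition~\ref{prop:min}(3) applied to $f_0$,
\[
\{z\in Z\colon f_0(z)\le t\}\subset\Gamma_vK_t .
\]
The set $\Psi(\Gamma_vK_t)=\Gamma_v\Psi(K_t)$ is a finite union of compact sets. On a convergent sequence in $\Psi(Z)$ the function $f_0$ is bounded, so such a sequence lies in a compact subset of $\Psi(Z)$. Thus $\Psi(Z)$ is closed. It is also open in the connected set $\Delta$, so $\Psi(Z)=\Delta$.

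\smallskip
{\it Step 4: $\Delta$ is a polytope.} By Step 3 we have $\Delta=\Gamma\Psi(K)$. Consider Macbeath's function \cite{Mac}
\[
\phi(y):=\vol\bigl(\Delta\cap(2y-\Delta)\bigr),\qquad y\in\Delta .
\]
It is $\Gamma$-invariant, because $\Aff_k$ preserves volume. If $x$ and $2y-x$ both lie in $\Delta$, then $f_0(x)\le2f_0(y)$. So $\phi$ is bounded on the compact set $\Psi(K)$, and hence on $\Delta$.

Suppose that $\Delta$ is unbounded. Since it is closed and convex, there is $u\ne0$ with $\Delta+\R_{\ge0}u\subset\Delta$. Take a ball $D\subset\Delta$ with center $y$. For $t>0$ the set $D+[0,2t]u$ lies in $\Delta$ and is symmetric about $y+tu$. So $\phi(y+tu)\to\infty$ as $t\to\infty$, a contradiction. Thus $\Delta$ is compact.

By Steps 1 and 3, $\Delta$ agrees near each of its points with a translate of a rational cone. So its extreme points do not accumulate, and $\Delta$ is a polytope. The image $G$ of $\Gamma$ in $\Aff_k$ permutes the vertices faithfully and fixes the barycenter. After we move the barycenter to $0$, the group $G$ is a finite subgroup of $\GL_k(\Z)$. \qed

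\subsection{Local torus actions}
\begin{proof}[Proof of Theorem~\textup{\ref{thm:C}}]
Proposition~\ref{prop:moment} and Theorem~\ref{thm:convexity} give (1). Let $\widehat X$ be the cover of $X$ corresponding to the kernel of $\pi_1(X)\to G$. Then $\Psi$ descends to a map from $\widehat X$ onto $\Delta$.

A loop in $U_\alpha$ has trivial monodromy, so it acts on $\R^k$ by a translation. This translation preserves $\Delta$ and is therefore zero. Hence $\widehat X\to X$ is trivial over $U_\alpha$. On each sheet over $U_\alpha$, the components of $\Psi$ generate the action of a $k$-dimensional subtorus of $T^r$. This proves (2).

If $\pair{\Phi}{\xi}$ has a local extremum, then $\xi$ vanishes on $\{0\}\times\R^{r-k}$ by (1). The converse holds because $\widehat X$ is compact. Finally, at a fixed point whose nonzero weights lie in an open half-space, the cone $C$ in the proof of Proposition~\ref{prop:moment} contains no line. This forces $k=r$.
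\end{proof}

\section{The symplectic classification}\label{sec:classification}
Let $\mu\colon(X,\om)\to B$ be as in Theorem~\ref{thm:A}(1). We apply Theorem~\ref{thm:convexity} to the developing map, and obtain $\Delta\subset\R^k$ and $G$. Put $m:=n-k$.

\subsection{The base}
Let $\widehat B\to B$ be the cover corresponding to the kernel of $\pi_1(B)\to G$. The first $k$ components of $\dev$ descend to a $G$-equivariant surjection $\pi\colon\widehat B\to\Delta$. The map $\dev\colon\widetilde B\to\Delta\times\R^m$ is open and locally injective. So in integral affine charts, $\pi$ is the projection $\Delta\times\R^m\to\Delta$.

We need the following form of Ehresmann's theorem.

\begin{lem}\label{lem:ehresmann}
Let $N$ be a compact connected $G$-manifold with corners. Let $N\to\Delta$ be an equivariant surjection which is locally isomorphic over $\Delta$ to the projection $\Delta\times\R^d\to\Delta$. Then the fiber $N_0$ over $0$ is a closed connected manifold, and there is an equivariant diffeomorphism $N_0\times\Delta\to N$ over $\Delta$ which is the identity on $N_0$.
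\end{lem}
\begin{proof}
A $G$-invariant Riemannian metric gives an invariant horizontal distribution. In local product coordinates, the horizontal lift of a path in $\Delta$ solves an ordinary differential equation in $\R^d$. By compactness the lifts exist for all time, and they depend smoothly on parameters. Transport along the segments $t\mapsto ty$ gives the diffeomorphism. Since $N$ is connected, so is $N_0$.
\end{proof}

\begin{thm}\label{thm:base}
The polytope $\Delta$ is Delzant, and $k$ is the largest codimension of a stratum of $B$. The fibers of $\pi$ are closed connected integral affine manifolds of dimension $m$. The group $G$ acts freely on $B_0:=\pi^{-1}(0)$, and $B$ is diffeomorphic to $(B_0\times\Delta)/G$.
\end{thm}
\begin{proof}
The local form of $\pi$ shows that the stratum through $b\in\widehat B$ has the same codimension as the open face of $\Delta$ through $\pi(b)$. As $\pi$ is onto, the largest codimension is $k$. Suppose that $\pi(b)$ is a vertex. The tangent cone of $\widehat B$ at $b$ is cut out by $k$ covectors which are part of a basis of $\Z^n$. They lie in $\Z^k\times\{0\}$, so they form a basis of it. This is the Delzant condition. The group $G$ acts freely because it is the deck group of $\widehat B$. The rest follows from the local form of $\pi$ and Lemma~\ref{lem:ehresmann}.
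\end{proof}

\begin{rem}
The diffeomorphism is in general not affine, since the affine structure of $\pi^{-1}(y)$ may vary with $y$. The theorem also shows that $\widetilde B$ has only finitely many facets; compare the finite type hypothesis in the construction of Fernandes and Mol \cite{FM}.
\end{rem}

\subsection{The total space}
Let $\widehat\mu\colon\widehat X\to\widehat B$ be the pullback of $\mu$, and put $\Psi:=\pi\circ\widehat\mu$. In a chart of Definition~\ref{def:lt}, the components of $\Psi$ are integral affine functions of the $\abs{z_i}^2$, and their linear parts extend to a basis of $\Z^n$. So $\Psi$ is the moment map of an action of $T=T^k$ on $\widehat X$, which in each chart is the action of a subtorus of $T^n$. Since $\Psi$ is $G$-equivariant, we have $g(t\cdot x)=g^{-T}(t)\cdot g(x)$.

Put $P:=\Psi^{-1}(0)=\widehat\mu^{-1}(B_0)$ and $Y:=P/T$. Near each fiber over $B_0$ there are action-angle coordinates whose first $k$ actions are $\Psi$. In these coordinates $P=T\times(W\times T^m)$ and $Y=W\times T^m$, with $W\subset\R^m$ open. Thus $Y$, with the reduced form $\om_Y$, has a nonsingular Lagrangian fibration $\nu\colon Y\to B_0$, and $P\to Y$ is a principal bundle which is trivial over each fiber. Hence $(\Delta,G,\nu,P)$ is a toric bundle datum. Let $E=P\times_TM$ be as in Section~\ref{sec:bundles}.

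To compare $\widehat X$ with $E$ we use two known local facts; see \cite{Sch,HS}. A form is called {\it basic} if it is invariant and its contraction with each generating vector field vanishes.

\begin{lem}\label{lem:local}
Let $T=T^j\times T^{k-j}$ act on $\C^j\times T^{k-j}\times\R^d$ in the standard way, with orbit map $q(z,t,u)=(\abs{z_1}^2,\dots,\abs{z_j}^2,u)$. Let $O\subset\R^j_{\ge0}\times\R^d$ be open.
\begin{enumerate}
\item Every basic form on $q^{-1}(O)$, and in particular every invariant smooth function, is the pullback of a unique smooth form on $O$.
\item Every equivariant diffeomorphism of $q^{-1}(O)$ which covers the identity of $O$ has the form $x\mapsto\theta(q(x))\cdot x$ for a unique smooth map $\theta\colon O\to T$.
\end{enumerate}
\end{lem}
\begin{proof}
Restrict to the slice $\R^j\times\{1\}\times\R^d$, with coordinates $(x,u)$. It meets every orbit and is preserved by the sign changes of the $x_i$. A smooth function which is odd in $x_i$ is divisible by $x_i$. One which is even in every $x_i$ is a smooth function of $x_1^2,\dots,x_j^2,u$ \cite{Sch}.

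In the restriction of a basic form, a coefficient is odd in $x_i$ if the corresponding monomial contains $dx_i$, and even otherwise. Since $2x_i\,dx_i=d(x_i^2)$, the restriction is pulled back from a smooth form on $O$. Two basic forms with the same restriction agree on the dense set where the action is free. This proves (1).

For (2), the $z_i$-component of the diffeomorphism is, on the slice, odd in $x_i$ and even in the other variables $x_l$. By equivariance it equals $z_i\cdot(\theta_i\circ q)$ with $\theta_i$ smooth, and $\abs{\theta_i}=1$. The $T^{k-j}$-component is $t$ times an invariant smooth map.
\end{proof}

The next proof glues local isomorphisms in the manner of \cite{HS,Y,KL}.

\begin{prop}\label{prop:diffeo}
There is a diffeomorphism $h\colon E\to\widehat X$, equivariant for $T$ and for $G$, such that $\Psi\circ h=\Psi_M$ and $h([p,z_0])=p$ for $p\in P$.
\end{prop}
\begin{proof}
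Let $b\in\widehat B$, and let $\ell_1,\dots,\ell_j$ be the facet functions of $\Delta$ which vanish at $\pi(b)$. Over a small chart $U$ about $b$, the manifold $\widehat X$ is an invariant open subset of $(T^n\times_{T^j}\C^j)\times\R^{n-j}$. The functions $\abs{z_i}^2$ on $\C^j$ come from the primitive defining functions of the facets of $U$. So, after renumbering, they equal $\ell_i\circ\Psi$. In particular $T^j\subset T$. Choose splittings $T=T^j\times T^{k-j}$ and $T^n=T\times T^m$. Then $\widehat\mu^{-1}(U)$ becomes an invariant open subset of
\[
\C^j\times T^{k-j}\times(T^m\times\R^{n-j}),
\]
and its quotient by $T$ is $U\times T^m$.

By Lemma~\ref{lem:local}(1), these quotients make $Q:=\widehat X/T$ a manifold with corners, whose smooth functions are the invariant smooth functions on $\widehat X$. The map $Q\to\Delta$ satisfies the hypothesis of Lemma~\ref{lem:ehresmann}, and its fiber over $0$ is $Y$. We use that lemma to identify $Q$ with $Y\times\Delta=E/T$, equivariantly for $G$.

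Near a point of $Q$, choose coordinates of the form $(\ell_1,\dots,\ell_j,u)$. Then both $\widehat X$ and $E$ are described over this neighborhood by the model of Lemma~\ref{lem:local}, with $\abs{z_i}^2=\ell_i$. The choice of $u$ does not matter here, since two choices are smooth functions of each other and of the $\abs{z_i}^2$. So $T$-equivariant diffeomorphisms from $E$ to $\widehat X$ which cover the identity exist locally on $Q$. By Lemma~\ref{lem:local}(2), they are the local sections of a principal $T$-bundle $I\to Y\times\Delta$. The group $G$ acts on $I$ by conjugation.

Over an interior point of $Q$, the fiber of $I$ is the set of equivariant bijections between the two orbits. Thus the map $[p,z_0]\mapsto p$ defines a $G$-invariant smooth section of $I$ over $Y\times\{0\}$. Choose a $G$-invariant connection on $I$, and extend this section by parallel transport along the segments $t\mapsto ty$ in $\Delta$. The result is a $G$-invariant global section, and this is the required map $h$.
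\end{proof}

\subsection{The symplectic form}
\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}(1)}]
Theorem~\ref{thm:base} and Proposition~\ref{prop:diffeo} give the two diffeomorphisms. We identify $\widehat X$ with $E$ by $h$. The forms $\om$ and $\kappa$ are $T$-invariant and have the same moment map, so their difference is basic. By Lemma~\ref{lem:local}(1),
\[
\om=\kappa+q^*\sigma
\]
for a closed $G$-invariant two-form $\sigma$ on $Y\times\Delta$. The form $\kappa$ vanishes on $P\times\{z_0\}$, so $\sigma_0=\om_Y$.

By Lemma~\ref{lem:nondeg}, each fiber of $E\to Y$ is symplectic. It is a toric manifold with moment polytope $\Delta$, so it is symplectomorphic to $M_\Delta$ by Delzant's theorem. The same lemma shows that $\sigma_y-\pair{y}{F}$ is nondegenerate for every $y\in\Delta$.

For $0<t\le1$, let $c_t\colon Y\times\Delta\to Y\times\Delta$ multiply the second coordinate by $t$, and put
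\[
\om_t:=t\kappa+q^*c_t^*\sigma .
\]
We have $(c_t^*\sigma)_y-t\pair{y}{F}=\sigma_{ty}-\pair{ty}{F}$ and $ty\in\Delta$. So every $\om_t$ is symplectic, and $\om_1=\om$. If $\eps$ is small, the forms $(1-s)\sigma_{\eps y}+s\om_Y-\eps\pair{y}{F}$ are close to $\om_Y$, uniformly in $s\in[0,1]$ and $y\in\Delta$. So the segment from $\om_\eps$ to $\om_Y+\eps\kappa$ also consists of symplectic forms. All these forms are $G$-invariant and descend to $X$.
\end{proof}

\section{Topology}\label{sec:topology}
We keep the notation of Section~\ref{sec:classification}. In contrast with the computations of fundamental groups and cohomology in \cite[Section 8]{Y}, we do not assume that $\mu$ has a section.

\subsection{Fundamental groups and signatures}
Since $M_\Delta$ is simply connected, the bundle \eqref{eq:model} gives
\[
\pi_1(X)\cong\pi_1(Y/G).
\]

\begin{proof}[Proof of Corollary~\textup{\ref{cor:B}}]
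Condition (2) means that $m=0$. In that case $B_0$ is a point on which $G$ acts freely, so $G$ is trivial. Then $\pi\colon B\to\Delta$ is an isomorphism, and $\pi\circ\mu$ is the moment map of an effective $T^n$-action. This is (1). A symplectic toric manifold is simply connected and has positive Euler characteristic, so (1) implies (3) and (4).

Now suppose that $m>0$. Then $Y$ is a bundle of tori of positive dimension, so $\chi(Y)=0$ and $\chi(X)=0$. The universal cover of $B_0$ admits a local diffeomorphism to $\R^m$, so it is not compact. Hence $\pi_1(B_0)$ is infinite, and so are $\pi_1(Y)$ and $\pi_1(X)$. Thus (3) and (4) both fail.

Still assuming $m>0$, the bundle $TY\cong\nu^*(TB_0\oplus T^*B_0)$ is flat. So its real Pontryagin classes vanish, and the signature of $Y$ is zero. The bundle $\widehat X\to Y$ has connected structure group, so the signature is multiplicative for it \cite{CHS}. Hence the signatures of $\widehat X$ and $X$ vanish.
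\end{proof}

\subsection{Cohomology rings}
Let $\Z[\Delta]$ be the face ring of $\Delta$, with generators in degree two. By \cite{DJ} it is isomorphic to $H_T^*(M_\Delta;\Z)$, it is free over $H^*(BT;\Z)$, and it maps onto $H^*(M_\Delta;\Z)$.

\begin{cor}
Regard $H^*(Y;\Z)$ as an $H^*(BT;\Z)$-algebra through the classifying map of $P$. Then there is a ring isomorphism
\[
H^*(\widehat X;\Z)\cong H^*(Y;\Z)\otimes_{H^*(BT;\Z)}\Z[\Delta],
\]
and $H^*(X;\Q)$ is the ring of $G$-invariants in $H^*(\widehat X;\Q)$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:diffeo}, the bundle $\widehat X\to Y$ is the pullback of $ET\times_TM_\Delta\to BT$. This gives a ring homomorphism from the right-hand side to the left-hand side. It is bijective by the Leray--Hirsch theorem. The last assertion holds for every finite normal cover.
\end{proof}

\subsection{Low dimensions}
\begin{cor}\label{cor:six}
If $m\le2$, then $\dev\colon\widetilde B\to\Delta\times\R^m$ is a diffeomorphism. In particular this holds if $\dim X=6$ and $\mu$ has a singular fiber. In that case $X$ is one of the following:
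\begin{enumerate}
\item a symplectic toric manifold;
\item a bundle of symplectic toric four-manifolds over $T^2$;
\item an $S^2$-bundle over a four-manifold which is a Lagrangian $T^2$-bundle over the torus or the Klein bottle.
\end{enumerate}
\end{cor}
\begin{proof}
A closed connected integral affine manifold of dimension one or two is a circle, a torus or a Klein bottle, and it is complete; see \cite{Ko}. By Theorem~\ref{thm:base}, the fiber of $\widetilde B\to\Delta$ over $y$ is the universal cover of $\pi^{-1}(y)$, and $\dev$ restricts to its developing map. So the local diffeomorphism $\dev$ is bijective. The three cases are Theorem~\ref{thm:A} for $k=3,2,1$.
\end{proof}

The smooth form of the descent argument determines the universal cover in one more dimension, without any appeal to completeness.

\begin{prop}
If $m\le3$, then $\widetilde B_0$ is diffeomorphic to $\R^m$, and $\widetilde X$ is diffeomorphic to $M_\Delta\times\R^{2m}$. In particular this holds whenever $\dim X\le6$, and whenever $\dim X=8$ and $\mu$ has a singular fiber.
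\end{prop}
\begin{proof}
We may assume that $m\ge1$. Give $B_0$ a Riemannian metric. By compactness, the lengths of the nonzero integral covectors on $B_0$ have a positive lower bound. Let $f$ be the first component of the developing map of $B_0$. Then the vector field $\nabla f/\abs{\nabla f}^2$ on $\widetilde B_0$ is bounded, hence complete. Its flow gives a diffeomorphism $\widetilde B_0\cong\R\times\Sigma$, where $\Sigma=f^{-1}(0)$.

The manifold $\Sigma$ is connected and simply connected, and it admits a local diffeomorphism to $\R^{m-1}$. Since $m-1\le2$, it is diffeomorphic to $\R^{m-1}$. Thus $\widetilde B_0\cong\R^m$. Fiber bundles over a contractible base are trivial. So $\widetilde Y\cong\R^{2m}$, and then $\widetilde X\cong M_\Delta\times\R^{2m}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

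\bibitem{Be} Y. Benoist, \emph{Actions symplectiques de groupes compacts}, Geom. Dedicata \textbf{89} (2002), 181--245.

\bibitem{BM} M. Boucetta and P. Molino, \emph{G\'eom\'etrie globale des syst\`emes hamiltoniens compl\`etement int\'egrables: fibrations lagrangiennes singuli\`eres et coordonn\'ees action-angle \`a singularit\'es}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{308} (1989), 421--424.

\bibitem{CHS} S. S. Chern, F. Hirzebruch, and J.-P. Serre, \emph{On the index of a fibered manifold}, Proc. Amer. Math. Soc. \textbf{8} (1957), 587--596.

\bibitem{CDM} M. Condevaux, P. Dazord, and P. Molino, \emph{G\'eom\'etrie du moment}, Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I, Univ. Claude-Bernard, Lyon, 1988, 131--160.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

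\bibitem{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{Du} J. J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem{DP} J. J. Duistermaat and A. Pelayo, \emph{Symplectic torus actions with coisotropic principal orbits}, Ann. Inst. Fourier \textbf{57} (2007), 2239--2327.

\bibitem{FM} R. L. Fernandes and M. Mol, \emph{K\"ahler metrics and toric Lagrangian fibrations}, arXiv:2401.02910.

\bibitem{Gi} A. Giacobbe, \emph{Convexity of multi-valued momentum map}, arXiv:math/0004061.

\bibitem{GLS} V. Guillemin, E. Lerman, and S. Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

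\bibitem{HS} A. Haefliger and \'E. Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. \textbf{9} (1991), 37--59.

\bibitem{HKY} M. D. Hamilton, Y. Karshon, and T. Yoshida, \emph{Integral-integral affine geometry, geometric quantization, and Riemann--Roch}, arXiv:2411.10348.

\bibitem{HNP} J. Hilgert, K.-H. Neeb, and W. Plank, \emph{Symplectic convexity theorems and coadjoint orbits}, Compositio Math. \textbf{94} (1994), 129--180.

\bibitem{KL} Y. Karshon and E. Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA \textbf{11} (2015), Paper 055.

\bibitem{Ko} I. Kozlov, \emph{Classification of Lagrangian fibrations}, arXiv:2212.14089.

\bibitem{LS} N. C. Leung and M. Symington, \emph{Almost toric symplectic four-manifolds}, J. Symplectic Geom. \textbf{8} (2010), 143--187.

\bibitem{Mac} A. M. Macbeath, \emph{A theorem on non-homogeneous lattices}, Ann. of Math. (2) \textbf{56} (1952), 269--293.

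\bibitem{Mo} M. Mol, \emph{On the classification of multiplicity-free Hamiltonian actions by regular proper symplectic groupoids}, arXiv:2401.00570.

\bibitem{Sch} G. W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{Y} T. Yoshida, \emph{Local torus actions modeled on the standard representation}, Adv. Math. \textbf{227} (2011), 1914--1955.

\bibitem{Z1} N. T. Zung, \emph{Symplectic topology of integrable Hamiltonian systems, II: Topological classification}, Compositio Math. \textbf{138} (2003), 125--156.

\bibitem{Z2} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 841--869.
\end{thebibliography}
\end{document}
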